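\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ic}{\mathtt{i}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsh}{\boldsymbol{h}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ex}{\mathrm{extr}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Extreme and periodic discrepancy in arbitrary dimension]{Extreme and periodic discrepancy of Hammersley point sets in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

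\begin{abstract}
Hinrichs, Kritzinger and Pillichshammer computed the extreme and the periodic $L_2$ discrepancy of the plane Hammersley point set with $2^m$ points. We prove asymptotic formulas for the standard, extreme and periodic $L_p$ discrepancy of the Hammersley point set in every dimension $d\ge3$, for all pairwise coprime bases, all numbers $N$ of points and all finite $p>0$. For $p=2$ the relative error is $O((\log N)^{-1+\eps})$. The standard and extreme discrepancies are asymptotic to explicit multiples of $(\log N)^{(d-1)/2}$. The periodic discrepancy contains an explicit fluctuating term and has no asymptotic constant.

The same authors asked whether the periodic and extreme $L_2$ discrepancies are equivalent. We show that this fails for every $d\ge2$: their largest ratio over $N$-element point sets has the exact order $N^{1/3}(\log N)^{(d-1)/2}$.
\end{abstract}

\maketitle

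\section{Introduction}

We determine the asymptotic behaviour of three kinds of discrepancy of the Hammersley point set in dimension three and higher. We begin with the definitions.

For a point set $\cP=\{\bsx_0,\dots,\bsx_{N-1}\}$ in $[0,1)^d$ and a test set $J$ of volume $|J|$, the {\it local discrepancy} is
$$\Delta(J,\cP)=\#\{n:\bsx_n\in J\}-N|J|.$$
Put $I(x,y)=[x,y)$ if $x\le y$ and $I(x,y)=[0,1)\setminus[y,x)$ otherwise, and let $J(\bsx,\bsy)=\prod_i I(x_i,y_i)$. For $0<p<\infty$ the {\it standard}, {\it extreme} and {\it periodic $L_p$ discrepancies} are given by
\begin{align*}
(L_{p,N}(\cP))^p&=\int|\Delta([\bszero,\bsy),\cP)|^p\rd\bsy,\\
(L^{\ex}_{p,N}(\cP))^p&=\iint_{\bsx\le\bsy}|\Delta([\bsx,\bsy),\cP)|^p\rd\bsx\rd\bsy,\\
(L^{\per}_{p,N}(\cP))^p&=\iint|\Delta(J(\bsx,\bsy),\cP)|^p\rd\bsx\rd\bsy,
\end{align*}
where $\bsx$ and $\bsy$ range over $[0,1]^d$.

For the plane Hammersley point set in base $2$ with $N=2^m$ points, Hinrichs, Kritzinger and Pillichshammer \cite[Theorem~8]{HKP} proved
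\begin{equation}\label{eq:HKP}
(L^{\ex}_{2,N})^2=\frac m{64}+\frac1{72}-\frac1{144N^2},\qquad
(L^{\per}_{2,N})^2=\frac m{16}+\frac19+\frac1{36N^2}.
\end{equation}
They also treated plane rational lattices and noticed that both families satisfy
\begin{equation}\label{eq:rel}
(L^{\per}_{2,N})^2=4(L^{\ex}_{2,N})^2+\frac1{18}+\frac1{18N^2}.
\end{equation}
This led them to ask whether the two discrepancies are equivalent in every dimension. Kritzinger and Pillichshammer \cite{KP} computed the extreme $L_2$ discrepancy of further plane digital nets. Nagel \cite{Nag} proved \eqref{eq:rel} for every plane point set whose two coordinate projections both equal $\{0,\frac1N,\dots,\frac{N-1}N\}$, and found an analogue for weak Latin hypercubes.

In higher dimensions the closest work is due to Levin \cite{Lev1,Lev2}. Using linear forms in $p$-adic logarithms, he showed that the standard $L_p$ discrepancy of the Halton sequence in dimension $s\ge2$ is $O((\log N)^{s/2})$. This gives the optimal order for Hammersley point sets with $d\ge3$. For $d\ge4$, and for a symmetrized set when $d=3$, he also proved a central limit theorem for the local discrepancy divided by $L_{2,N}$, and deduced the limit of $L_{p,N}/L_{2,N}$. These theorems determine the discrepancies themselves only up to constant factors.

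Here we obtain asymptotic formulas for all three discrepancies, for all $d\ge3$ and all finite $p$. We expand the discrepancy function in $b$-adic characters, a system used in this subject by Hellekalek \cite{Hel} and Pillichshammer \cite{Pil}. As in \cite{Lev1}, we truncate the frequencies and compute moments by pairing them. The unpaired terms are controlled by the bound of Evertse, Schlickewei and Schmidt \cite{ESS} for unit equations. This use of unit equations comes from the theory of lacunary sums; see \cite{ABT,FP}.

In Section~\ref{sec:ratio} we answer the question about equivalence (Theorem~\ref{thm:ratio}). The discrepancy formulas (Theorems~\ref{thm:L2} and~\ref{thm:Lp}) are stated in Section~\ref{sec:main}, and Sections~\ref{sec:proof}--\ref{sec:rest} contain the proofs.

Throughout, $\ell=\log N$ and $e(x)=\exp(2\pi\ic x)$, and $\eps>0$ is arbitrarily small. Constants implied by $O$, $\lesssim$ and $\asymp$ may depend on the dimension, the bases, $\eps$ and the exponents of the norms or moments involved. In proofs of estimates we take $N$ large.

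\section{Periodic and extreme $L_2$ discrepancy are not equivalent}\label{sec:ratio}

By \cite[Section~1 and Theorems~5 and~6]{HKP}, every $N$-element point set in $[0,1)^d$ satisfies
\begin{equation}\label{eq:roth}
\ell^{(d-1)/2}\lesssim L^{\ex}_{2,N}(\cP)\le\min\{L_{2,N}(\cP),L^{\per}_{2,N}(\cP)\}.
\end{equation}
For $d=1$ one has $L^{\per}_{2,N}=\sqrt2\,L^{\ex}_{2,N}$ \cite[Theorem~7]{HKP}. In every other dimension the second inequality in \eqref{eq:roth} can lose a power of $N$.

\begin{thm}\label{thm:ratio}
Let $d\ge2$ and $N\ge2$. With suprema over all $N$-element point sets in $[0,1)^d$,
$$\sup_{\cP}\frac{L^{\per}_{2,N}(\cP)}{L^{\ex}_{2,N}(\cP)}\asymp
\sup_{\cP}\frac{L_{2,N}(\cP)}{L^{\ex}_{2,N}(\cP)}\asymp N^{1/3}(\log N)^{(d-1)/2}.$$
This order is attained by point sets with $L^{\ex}_{2,N}(\cP)\asymp(\log N)^{(d-1)/2}$.
\end{thm}

\begin{proof}
For the upper bound we use the inequality
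$$\Big|\sum_nf(\bsx_n)-N\int f\Big|\le L^{\ex}_{2,N}(\cP)\,\|\partial_1\cdots\partial_df\|_2,$$
valid for functions with square integrable first mixed derivatives that vanish on the boundary of the cube (see \cite[Section~9.5.5]{NW} or \cite[proof of Theorem~5]{HKP}).

Let $J$ be a box and $\eta=N^{-2/3}$. For $\bsx\in J$ let $t_i$ be the distance from $x_i$ to the nearer end of the $i$th side, and put $T=t_1\cdots t_d$. The part of $J$ where $T<\eta$ has volume $O(\eta\ell^{d-1})$. Fix a smooth $F$ with $0\le F\le1$, $F=0$ on $[0,\frac12]$ and $F=1$ on $[1,\infty)$. Let $f=F(T/\eta)$ on $J$ and $f=0$ elsewhere. With $(\vartheta F)(u)=uF'(u)$ we have, almost everywhere on $J$,
$$\partial_1\cdots\partial_df=\pm T^{-1}(\vartheta^dF)(T/\eta).$$
This is $O(1/\eta)$ and vanishes for $T\ge\eta$, so its $L_2$ norm is $O(N^{1/3}\ell^{(d-1)/2})$. Since $f\le1_J$, we obtain from \eqref{eq:roth} that
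$$-\Delta(J,\cP)\lesssim N^{1/3}\ell^{d-1}+N^{1/3}\ell^{(d-1)/2}L^{\ex}_{2,N}(\cP)\lesssim N^{1/3}\ell^{(d-1)/2}L^{\ex}_{2,N}(\cP).$$
The complement of $J$ is a disjoint union of at most $2d$ boxes, so the same bound holds for $|\Delta(J,\cP)|$. A periodic box is a disjoint union of at most $2^d$ boxes. Both upper bounds follow.

For the lower bound we start from the Hammersley point set $\cH_N$ of Section~\ref{sec:main}. Its local discrepancy is $O(\ell^{d-1})$ on every box \cite{Hal}. Moreover $L^{\ex}_{2,N}(\cH_N)\lesssim\ell^{(d-1)/2}$, by Theorem~\ref{thm:L2} if $d\ge3$ and by the one-dimensional estimate \eqref{eq:vdc} below if $d=2$.

For $j\in\NN_0^d$ put $C_j=\prod_i[2^{-j_i-1},2^{-j_i})$ and $|j|=\sum_ij_i$. Let $n=\lfloor\frac23\log_2N\rfloor$. There are $\asymp\ell^{d-1}$ cells $C_j\subseteq[0,\frac14)^d$ with $|j|=n$, and each contains $\asymp N^{1/3}$ points of $\cH_N$. Form $\cP$ by moving all these $M\asymp N^{1/3}\ell^{d-1}$ points to distinct places in $\{0\}\times[\frac34,\frac78]^{d-1}$.

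If $\bsx\in(\frac78,1)^d$ and $\bsy\in(\frac14,\frac34)^d$, then both $[\bszero,\bsy)$ and $J(\bsx,\bsy)$ lose exactly $M$ points. Hence $L_{2,N}(\cP)\gtrsim M$ and $L^{\per}_{2,N}(\cP)\gtrsim M$.

Now let $\bsx\in C_j$. A box $[\bsx,\bsy)$ contains no new point, and it meets $C_{j'}$ only if $j'\le j$. The number of such $j'$ with $|j'|=n$ is zero if $|j|<n$, and at most $(|j|-n+1)^{d-1}$ otherwise. The square of the change in $\Delta([\bsx,\bsy),\cdot)$ therefore has integral
$$\lesssim N^{2/3}\sum_{m\ge n}m^{d-1}2^{-m}(m-n+1)^{2d-2}\lesssim\ell^{d-1}.$$
Thus $L^{\ex}_{2,N}(\cP)\lesssim\ell^{(d-1)/2}$, which completes the proof.
\end{proof}

\section{Discrepancy formulas}\label{sec:main}

\subsection*{Hammersley point sets}
Let $s=d-1$ and let $b_1,\dots,b_s\ge2$ be pairwise coprime integers. For $n=\sum_{j\ge1}n_jb^{j-1}$ with digits $0\le n_j<b$ put $\varphi_b(n)=\sum_{j\ge1}n_jb^{-j}$. The Halton sequence and the Hammersley point set are
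$$\bsh_n=(\varphi_{b_1}(n),\dots,\varphi_{b_s}(n)),\qquad \cH_N=\{(n/N,\bsh_n):0\le n<N\}.$$

Write $B=b_1\cdots b_s$ and $B_r=b_1^{r_1}\cdots b_s^{r_s}$, and let $M_{i,r}$ be the inverse of $B_r/b_i^{r_i}$ modulo $b_i$. For $r\in\NN^s$ and $k\in\ZZ$ define
$$W_r(k)=\prod_{i=1}^sw_{b_i}(kM_{i,r}),\qquad
w_b(k)=\begin{cases}\dfrac1{2\sin^2(\pi k/b)}-\dfrac16&\text{if }b\nmid k,\\[2mm]0&\text{if }b\mid k.\end{cases}$$
For $x\ge0$ let
$$v_r(x)=\frac2{\pi^2}\sum_{k=1}^\infty W_r(k)\frac{\sin^2(\pi kx)}{k^2},\qquad
V(x)=\sum_{r\in\NN^s}v_r\Big(\frac x{B_r}\Big).$$
The numbers
$$\int_0^1v_r(x)\rd x=\frac1{2B^2}\sum_{k=1}^{B-1}\frac{W_r(k)}{\sin^2(\pi k/B)}$$
are positive and periodic in each $r_i$. Let $\kappa$ be their mean over a period, and put
$$\sigma^2=\frac{\kappa}{s!\,\log b_1\cdots\log b_s},\qquad \beta_i=\frac{b_i^2-1}{12\,b_i\log b_i}.$$

\begin{thm}\label{thm:L2}
Let $d=s+1\ge3$. For all $N\ge2$,
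\begin{align*}
(L_{2,N}(\cH_N))^2&=(\sigma^2+\tau)(\log N)^s+O((\log N)^{s-1+\eps}),\\
(L^{\ex}_{2,N}(\cH_N))^2&=\tfrac12\sigma^2(\log N)^s+O((\log N)^{s-1+\eps}),\\
(L^{\per}_{2,N}(\cH_N))^2&=2^s\sigma^2(\log N)^s+2^{s-1}V(N)+O((\log N)^{s-1+\eps}).
\end{align*}
Here $\tau=\frac13\beta_1^2+\frac12\beta_1\beta_2+\frac13\beta_2^2$ if $d=3$, and $\tau=0$ if $d\ge4$.
\end{thm}

For the bases $2,3$ we have $W_r(k)=\frac16$ whenever $\gcd(k,6)=1$. Hence $\kappa=\frac1{54}$, and
\begin{align*}
(L^{\ex}_{2,N}(\cH_N))^2&\sim\frac{(\log N)^2}{216\log2\log3},\\
(L_{2,N}(\cH_N))^2&\sim\Big(\frac1{192(\log2)^2}+\frac5{216\log2\log3}+\frac4{243(\log3)^2}\Big)(\log N)^2.
\end{align*}
For the bases $2,3,5$ one finds $\kappa=\frac2{135}$.

The next theorem covers all finite exponents. Let $Z$ be a standard normal random variable and $\gamma_p=\EE|Z|^p=2^{p/2}\Gamma(\frac{p+1}2)/\sqrt\pi$.

\begin{thm}\label{thm:Lp}
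Let $d=s+1\ge3$ and $0<p<\infty$. As $N\to\infty$, with $\ell=\log N$,
\begin{align*}
(L_{p,N}(\cH_N))^p&\sim\begin{cases}\ell^p\int_{[0,1]^2}\EE|\sigma Z+\beta_1y_2+\beta_2y_1|^p\rd\bsy&\text{if }d=3,\\ \gamma_p(\sigma^2\ell^s)^{p/2}&\text{if }d\ge4,\end{cases}\\
(L^{\ex}_{p,N}(\cH_N))^p&\sim2^{sp/2-d}\gamma_p(\sigma^2\ell^s)^{p/2},\\
(L^{\per}_{p,N}(\cH_N))^p&\sim2^{sp/2-1}\gamma_p\big((\sigma^2\ell^s)^{p/2}+(\sigma^2\ell^s+V(N))^{p/2}\big).
\end{align*}
\end{thm}

The term $V(N)$ cannot be replaced by a constant multiple of $\ell^s$.

\begin{prop}\label{prop:V}
Let $s\ge2$. Then $0\le V(N)\lesssim\ell^s$, and $V(N)\sim\sigma^2\ell^s$ along a set of integers of density one. On the other hand,
$$\liminf_{N\to\infty}\frac{V(N)}{\ell^s}\le\Big(1-\frac{s!}{s^s}\Big)\sigma^2.$$
\end{prop}

Consequently $L^{\per}_{p,N}(\cH_N)/\ell^{s/2}$ has no limit. For $p=2$, relation \eqref{eq:rel} is replaced by
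$$(L^{\per}_{2,N}(\cH_N))^2=2^d(L^{\ex}_{2,N}(\cH_N))^2+2^{d-2}V(N)+O(\ell^{d-2+\eps}),$$
and the ratio of the two squared discrepancies tends to $3\cdot2^{d-1}$ along a set of density one.

\subsection*{Halton sequences}
Our proof also gives a formula for the Halton sequence. It is the case $A=\{0,\dots,N-1\}$ of Lemma~\ref{lem:block} below.

\begin{cor}
For $s\ge2$, the first $N$ points of the Halton sequence satisfy
$$(L^{\ex}_{2,N})^2=V(N)+O(\ell^{s-1+\eps}),\qquad(L^{\per}_{2,N})^2=2^sV(N)+O(\ell^{s-1+\eps}).$$
\end{cor}

\subsection*{The plane case}
For $d=2$ there is only one base, and the cancellation behind Theorem~\ref{thm:L2} does not occur. For completeness we record what our expansion gives there. The case $b=2$ is \eqref{eq:HKP}.

\begin{prop}\label{prop:plane}
Let $d=2$, $b_1=b$, $N=b^m$ and $c_b=(b^2-1)(b^2+11)/(720b^2)$. Then
$$(L^{\ex}_{2,N}(\cH_N))^2=c_bm+\frac1{72}-\frac1{144N^2},\qquad
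(L^{\per}_{2,N}(\cH_N))^2=4c_bm+\frac19+\frac1{36N^2}.$$
\end{prop}

\section{The proof of Theorems~\ref{thm:L2} and~\ref{thm:Lp}}\label{sec:proof}

Let $s\ge2$. We call $A\subseteq\{0,\dots,N-1\}$ {\it admissible} if it is a union of at most two blocks of consecutive integers. All estimates are uniform in admissible $A$. Put
$$\cP_A=\{\bsh_n:n\in A\},\qquad D(\bsy)=\Delta([\bszero,\bsy),\cP_A).$$
For $u\subseteq[s]=\{1,\dots,s\}$ let $D^u$ be the corresponding function for the projection of $\cP_A$ to the coordinates in $u$. From now on $\bsx,\bsy$ are uniformly distributed in $[0,1]^s$, and $\bsx,\bsy,Z$ are independent.

\subsection*{Expansion of $D$}
Let $G$ be the product of the rings of $b_i$-adic integers, with its Haar probability measure. We identify $z\in G$ with $\bsy$ by sending $\sum_jz_jb^{j-1}$ to $\sum_jz_jb^{-j}$ in each coordinate. This preserves measure and is bijective up to null sets. The characters of $G$ are $e(\theta z)$ with $\theta\in\ZZ[1/B]$, where $z$ is read modulo the denominator of $\theta$ by the Chinese remainder theorem. Such a character is trivial if and only if $\theta\in\ZZ$. It is trivial on the $i$th factor if and only if the denominator of $\theta$ is coprime to $b_i$.

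Consider first one coordinate. Put $g_0(x,y)=y$. For $r\ge1$ let $g_r(x,y)$ be the mean of $1_{[0,y)}$ over the $b$-adic interval of length $b^{-r}$ containing $x$, minus its mean over the one of length $b^{1-r}$. Then $|g_r|\le1$, and $\sum_rg_r(x,y)=1_{[0,y)}(x)$ for $x\ne y$.

For $r\ge1$, the value $g_r(\varphi_b(n),y)$ is zero unless $n\equiv z\pmod{b^{r-1}}$. In that case $g_r(\varphi_b(n),y)+\{b^{r-1}y\}$ equals $1$, $\{b^ry\}$ or $0$ according as $n_r<z_r$, $n_r=z_r$ or $n_r>z_r$. The discrete Fourier expansion in $n$ is therefore
\begin{equation}\label{eq:g}
g_r(\varphi_b(n),y)=\frac1{b^r}\sum_{k\bmod b^r,\ b\nmid k}\psi_{r,k}(y)\,e\Big(\frac{k(z-n)}{b^r}\Big),
\end{equation}
where, with $\zeta=e(-k/b)$,
\begin{equation}\label{eq:psi}
\psi_{r,k}(y)=\{b^ry\}+\sum_{j=1}^{z_r}\zeta^j=\Big(\{b^ry\}-\frac12\Big)-\frac{\ic}2\cot\frac{\pi k}b-\frac{\zeta^{z_r+1}}{1-\zeta}.
\end{equation}
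The first and last terms on the right are independent and have mean zero. Hence $\|\psi_{r,k}\|_2^2=w_b(k)$. We also put $\psi_{0,k}(y)=y$.

For $r\in\NN_0^s\setminus\{0\}$ let $K_r$ be the set of integers $k\in(-B_r/2,B_r/2]$ such that $b_i\nmid k$ whenever $r_i\ge1$. Multiplying the expansions \eqref{eq:g} gives $D=\sum_{r\ne0}D_r$ almost everywhere, with
\begin{equation}\label{eq:Dr}
D_r(\bsy)=\sum_{n\in A}\prod_{i=1}^sg_{r_i}(\varphi_{b_i}(n),y_i)=\sum_{k\in K_r}\alpha_r(k)\Psi_{r,k}(\bsy)\,e(kz/B_r).
\end{equation}
Here the $i$th factors are taken in base $b_i$, and
$$\Psi_{r,k}(\bsy)=\prod_{i=1}^s\psi_{r_i,kM_{i,r}}(y_i),\qquad
\alpha_r(k)=\frac1{B_r}\sum_{n\in A}e(-kn/B_r)=O\Big(\frac1{|k|}\Big).$$
For $r\in\NN^s$ and $k\in K_r$ we have $\|\Psi_{r,k}\|_2^2=W_r(k)$. Define
$$V_A=\sum_{r\in\NN^s}\sum_{k\in K_r}W_r(k)|\alpha_r(k)|^2.$$
If $A$ is a block of length $M$, then $V_A=V(M)$, because $\sum_{j\in\ZZ}(x+j)^{-2}=\pi^2/\sin^2(\pi x)$. Since $V_A$ is a quadratic form in $1_A$, polarization shows that the complement $A$ of a block $[n,n')$ in $[0,N)$ satisfies
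\begin{equation}\label{eq:wrap}
V_A=V(N)+V(n'-n)+V(n)-V(n')+V(N-n')-V(N-n).
\end{equation}

There are only finitely many different functions $v_r$. As $W_r$ is even and periodic, each is a constant plus a linear combination of translates of $\{x\}^2-\{x\}$. So they are uniformly Lipschitz, and $v_r(x)\lesssim x$. It follows that $V$ is Lipschitz. For $X\ge2$ there are $O((\log X)^{s-1})$ indices with $X<B_r\le2X$, whence
\begin{equation}\label{eq:Vtail}
\sum_{B_r>X}v_r(x/B_r)\lesssim(\log X)^{s-1}\qquad(0\le x\le X).
\end{equation}
In particular $V(x)\lesssim\ell^s$ for $x\le N$, and $V_A\lesssim\ell^s$.

\subsection*{The main lemma}
Let $D^*$ be the sum of the $D_r$ for which $r$ has at least two non-zero components. The sum of the $D_r$ with $r\neq 0$ supported in $u$ is
$$f_u=D^u\prod_{i\notin u}y_i,\qquad\text{so that}\qquad D-D^*=\sum_{i=1}^sf_{\{i\}}.$$
Let $\bsy^u$ have the coordinates $y_i$ for $i\in u$ and $x_i$ for $i\notin u$, and put $\delta f=\sum_u(-1)^{s-|u|}f(\bsy^u)$. Let $\Pi$ be the orthogonal projection onto the functions with mean zero in each variable. Integrating one coordinate at a time gives
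\begin{equation}\label{eq:delta}
\EE[\delta f\,\delta g]=2^s\,\EE[f\,\Pi g].
\end{equation}

\begin{lem}\label{lem:key}
{\rm(a)} Let $q\in\NN$ and $X=\sum_{u\subseteq[s]}a_uD^*(\bsy^u)$ with $a_u\in[-1,1]$. For every character $\chi$ of $G\times G$,
$$\EE[\chi X^q]=\EE[\chi]\,\EE[Z^q]\Big(V_A\sum_ua_u^2\Big)^{q/2}+O(\ell^{qs/2-1+\eps}).$$
{\rm(b)} For $\emptyset\ne u\subsetneq[s]$ we have $|\EE[D^*f_u]|+|\EE[D^*\,\Pi f_u]|\lesssim\ell^{s-1+\eps}$.
\end{lem}

The proof is given in Section~\ref{sec:key}. To apply the lemma we need some facts about a single base $b=b_i$. Let $m_i=\EE D^{\{i\}}$. An initial segment of length at most $N$ of the sequence $(\varphi_b(n))$ splits into shifted equidistant grids, with fewer than $b$ grids of each size $b^j\le N$. Hence $\|D^{\{i\}}\|_\infty\lesssim\ell$. For the same reason, the $h$th trigonometric Fourier coefficient of $D^{\{i\}}$ is $O(\min\{N,b^j\}/|h|)$, where $h\ne0$ and $b^j$ is the largest power of $b$ dividing $h$. Parseval's identity gives
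\begin{equation}\label{eq:vdc}
\|D^{\{i\}}-m_i\|_2^2\lesssim\ell,\qquad\EE[(D^{\{i\}}-m_i)y_i]=O(1).
\end{equation}
The first bound is the diaphony estimate of Proinov and Grozdanov \cite{PG}. Together with the supremum bound it yields $\|D^{\{i\}}-m_i\|_q\lesssim\ell^{1-1/q}$ for $q\ge2$. Thus
\begin{equation}\label{eq:Lambda}
\|D-D^*-\Lambda\|_q\lesssim\ell^{1-1/q},\qquad\text{where }\ \Lambda=\sum_{i=1}^sm_i\prod_{j\ne i}y_j=O(\ell).
\end{equation}

\begin{lem}\label{lem:block}
Let $X$ be either $\delta D$ or $\Delta(J(\bsx,\bsy),\cP_A)$. Then
$$\EE X^2=2^sV_A+O(\ell^{s-1+\eps}),\qquad\EE D^2=V_A+\EE\Lambda^2+O(\ell^{s-1+\eps}).$$
For every $p>0$,
$$\EE|X|^p=\gamma_p(2^sV_A)^{p/2}+o(\ell^{ps/2}),\qquad\EE|D|^p=\EE|V_A^{1/2}Z+\Lambda|^p+o(\ell^{ps/2}).$$
\end{lem}

\begin{proof}
From $1_{I(x,y)}=1_{[0,y)}-1_{[0,x)}+1_{x>y}$ we get
$$\Delta(J(\bsx,\bsy),\cP_A)=\delta D+\sum_{\emptyset\ne u\subsetneq[s]}Y_u,\qquad Y_u=\delta_uD^u\prod_{i\notin u}1_{x_i>y_i},$$
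where $\delta_u$ is the mixed difference in the coordinates of $u$. Let $q$ be even. If $|u|=1$, then $\|Y_u\|_q\lesssim\ell^{1-1/q}$. If $|u|\ge2$, then $\|Y_u\|_q\lesssim\|D^u\|_q\lesssim\ell^{|u|/2}$, by Lemma~\ref{lem:key}(a) and \eqref{eq:Lambda} applied to the bases in $u$. Also $\delta\Lambda=0$, since each term of $\Lambda$ omits a variable. For both choices of $X$, the function $Y=X-\delta D^*$ therefore satisfies
\begin{equation}\label{eq:Y}
\|Y\|_q\lesssim\ell^{1-1/q}+\ell^{(s-1)/2}=o(\ell^{s/2}),\qquad\|Y\|_2^2\lesssim\ell^{s-1}.
\end{equation}

In one variable, $\EE[(f(y)-f(x))1_{x>y}]=-2\EE[f(y)(y-\frac12)]$. Together with \eqref{eq:delta} in the coordinates of $u$, this shows $\EE[\delta D^*\,Y_u]=\pm2^s\EE[D^*\,\Pi f_u]$. By Lemma~\ref{lem:key}(b) and \eqref{eq:delta}, both $\EE[\delta D^*\,Y]$ and $\EE[D^*(D-D^*)]$ are $O(\ell^{s-1+\eps})$. Since $\Lambda$ is affine in each variable with coefficients $O(\ell)$, \eqref{eq:vdc} gives $\EE(D-D^*)^2=\EE\Lambda^2+O(\ell)$. The formulas for the second moments now follow from Lemma~\ref{lem:key}(a) with $q=2$.

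For general $p$, take any sequence of pairs $(N,A)$ with $N\to\infty$. It suffices to treat subsequences along which $V_A/\ell^s$ tends to some $v\ge0$ and all $m_i/\ell^{s/2}$ converge. By Lemma~\ref{lem:key}(a) and the method of moments, $\delta D^*/\ell^{s/2}$ tends in distribution to $(2^sv)^{1/2}Z$. The indicator function of a product of $b_i$-adic intervals is a finite linear combination of characters. So the same lemma shows that $(D^*/\ell^{s/2},\bsy)$ tends in distribution to $(v^{1/2}Z,\bsy)$. The remainders in \eqref{eq:Lambda} and \eqref{eq:Y} are negligible, and all normalized moments are bounded. Hence the $p$th absolute moments converge as claimed.
\end{proof}

\subsection*{Averaging over the first coordinate}

\begin{lem}\label{lem:avg}
Let $t$ be uniformly distributed in $[0,1]$. Then $V(Nt)/\ell^s\to\sigma^2$ in probability, and for each fixed affine function $\rho$,
$$\int_0^1\rho(t)V(Nt)\rd t=\sigma^2\ell^s\int_0^1\rho(t)\rd t+O(\ell^{s-1}).$$
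For $A=\{n:0\le n<Nt\}$, the number $m_i$ has mean $\beta_i\ell+O(1)$ and variance $O(\ell)$.
\end{lem}

\begin{proof}
Let $F_0,\dots,F_n$ be $1$-periodic, uniformly Lipschitz and of mean zero. Let $a\ge1$ and $S(t)=\sum_{j=0}^nF_j(ab^jt)$. For Lipschitz $\rho$, integration by parts gives
$$\Big|\int_0^1\rho(t)F_j(ab^jt)\rd t\Big|\lesssim\frac{\|\rho\|_\infty+\|\rho'\|_\infty}{ab^j}.$$
Taking $\rho$ affine we get $\int\rho S=O(1)$. Taking $\rho(t)=F_i(ab^it)$ with $i\le j$ we get $\int S^2\lesssim n+1$.

By \eqref{eq:Vtail} we may restrict the sum defining $V(Nt)$ to $B_r\le N$. Counting lattice points in a simplex by residue classes gives
\begin{equation}\label{eq:simplex}
\sum_{r\in\NN^s,\ B_r\le N}\int_0^1v_r(x)\rd x=\sigma^2\ell^s+O(\ell^{s-1}).
\end{equation}
For each of the $O(\ell^{s-1})$ choices of $r_2,\dots,r_s$, the sum of $v_r(Nt/B_r)-\int v_r$ over $r_1$ has the form $S$. This proves the integral formula, and shows that $V(Nt)-\sigma^2\ell^s$ has $L_2$ norm $O(\ell^{s-1/2})$.

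Finally, let $b=b_i$ and $M=\lceil Nt\rceil$. Summing digit by digit,
$$m_i=\sum_{n<M}\Big(\frac12-\varphi_b(n)\Big)=\sum_{r\ge1}F\Big(\frac M{b^r}\Big),\qquad F(x)=\int_0^x\Big(\frac{b-1}2-\lfloor b\{u\}\rfloor\Big)\rd u.$$
The function $F$ is $1$-periodic and interpolates the values $F(j/b)=j(b-j)/(2b)$, $0\le j\le b$, linearly. Its mean is therefore $(b^2-1)/(12b)$. Replacing $M$ by $Nt$ and dropping the terms with $b^r>N$ costs $O(1)$. The bounds for $S$ give the last assertion.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:L2} and~\ref{thm:Lp}]
Let $I$ be a periodic interval and $A=\{n:n/N\in I\}$. Then $A$ is admissible, and
$$\Delta(I\times J,\cH_N)=\Delta(J,\cP_A)+O(1)$$
for every test set $J\subseteq[0,1)^s$. By Lemma~\ref{lem:block}, the $O(1)$ changes the squared $L_2$ discrepancies by $O(\ell^{s/2})=O(\ell^{s-1})$, and the $p$th powers of the $L_p$ discrepancies by $o(\ell^{ps/2})$. It remains to integrate the formulas of Lemma~\ref{lem:block} over $I$.

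For the standard discrepancy, $I=[0,t)$ and $V_A=V(Nt)+O(1)$. If $s\ge3$, then $\Lambda=O(\ell)$ is absorbed by the error terms. If $s=2$, then $\Lambda=m_1y_2+m_2y_1$. In this case Lemma~\ref{lem:avg} gives $\int_0^1\EE\Lambda^2\rd t=\tau\ell^2+O(\ell)$ and $m_i/\ell\to\beta_i$ in probability. Both standard formulas follow, by bounded convergence for general $p$.

Next let $t<t'$, a region of area $\frac12$. The image of Lebesgue measure on this region under each of the maps $t'-t$, $t$, $t'$, $1-t'$, $1-t$ has density $x$ or $1-x$ on $[0,1]$. For $I=[t,t')$, Lemma~\ref{lem:avg} thus gives
$$\iint_{t<t'}V_A\rd t\rd t'=\tfrac12\sigma^2\ell^s+O(\ell^{s-1}),\qquad V_A/\ell^s\to\sigma^2\ \text{ in measure}.$$
For the complementary interval $I=I(t',t)$, \eqref{eq:wrap} gives the same two statements with $V_A-V(N)$ in place of $V_A$. Adding the two contributions proves the periodic formulas.

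The extreme discrepancy involves only $I=[t,t')$. Since $|\delta D|$ is invariant under each exchange of $x_i$ and $y_i$, we have
$$\iint_{\bsx\le\bsy}|\Delta([\bsx,\bsy),\cP_A)|^p\rd\bsx\rd\bsy=2^{-s}\,\EE|\delta D|^p.$$
This proves the extreme formulas.
\end{proof}

\section{The proof of Lemma~\ref{lem:key}}\label{sec:key}

Fix an even integer $Q\ge q$. Let $H=\lceil\ell^{2sQ}\rceil$ and $R=\{r\ne0:B_r\le NH\}$, and let $R^*$ consist of the $r\in R$ with at least two non-zero components. All components of $r\in R$ are $O(\ell)$.

\subsection*{Truncation}
As a function of $n$, the product in \eqref{eq:Dr} has period $B_r$, sums to zero over a period, and is non-zero on at most $B$ residues. Hence $D_r=O(1)$. The support of $D_r$ has measure at most $NB/B_r$. Therefore
\begin{equation}\label{eq:tail}
\sum_{B_r>NH}\|D_r\|_Q\lesssim\sum_{j\ge0}(\ell+j)^{s-1}(2^jH)^{-1/Q}\lesssim1.
\end{equation}

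In one coordinate, \eqref{eq:psi} shows that $\psi_{r,k}=\sum_{j\ge0}b^{-j}F_j(z_{r+j})$ with uniformly bounded functions $F_j$ of one digit. For $r=0$ the same holds without the term $j=0$. A function of the digit $z_t$ is a step function of $z\bmod b^t$ with $b$ steps. If it is bounded, its coefficient at $e(hz/b^t)$, where $-b^t/2<h\le b^t/2$, is $O(1/(1+|h|))$.

Keep only $|h|\le H$ in all these expansions. This turns $\Psi_{r,k}$ into a function $\widetilde\Psi_{r,k}$ with $\|\Psi_{r,k}-\widetilde\Psi_{r,k}\|_2\lesssim H^{-1/2}$. Put
$$P_r=\sum_{k\in K_r,\ |k|\le H}\alpha_r(k)\widetilde\Psi_{r,k}\,e(kz/B_r),\qquad P^*=\sum_{r\in R^*}P_r.$$
These functions are real, because the truncations are symmetric. Using the index $\xi=(k,j_1,h_1,\dots,j_s,h_s)$, we can write
\begin{equation}\label{eq:freq}
P_r=\sum_\xi C(r,\xi)\,e(\theta(r,\xi)z),\qquad\theta(r,\xi)=\frac k{B_r}+\sum_{i=1}^s\frac{c_i}{b_i^{r_i}},\qquad c_i=\frac{h_i}{b_i^{j_i}}.
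\end{equation}
If $C(r,\xi)\ne0$, then $k\in K_r$, $|k|\le H$ and $|\theta(r,\xi)|\le(s+1)/2$. Moreover
\begin{equation}\label{eq:wiener}
\sum_\xi\sup_r|C(r,\xi)|\lesssim\sum_{0<|k|\le H}\frac1{|k|}\prod_{i=1}^s\ \sum_{j\ge0,\ |h|\le H}\frac{b_i^{-j}}{1+|h|}\lesssim(\log H)^{s+1}\lesssim\ell^\eps.
\end{equation}

For fixed $r$, the bounded function $\Psi_{r,k}$ depends only on $k$ modulo $B$. By Parseval's identity in each residue class, the terms of \eqref{eq:Dr} with $|k|>H$ have total $L_2$ norm $O(H^{-1/2})$. Hence $\|D_r-P_r\|_2\lesssim H^{-1/2}\log H$. Also $\|D_r-P_r\|_\infty\lesssim(\log H)^{s+1}$. Interpolating and summing, we obtain
\begin{equation}\label{eq:approx}
\sum_{r\in R}\|D_r-P_r\|_Q\lesssim\ell^sH^{-1/Q}(\log H)^{s+1}\lesssim1.
\end{equation}
In particular $\|D^*-P^*\|_Q\lesssim1$.

\subsection*{Counting relations between frequencies}
We use the following theorem of Evertse, Schlickewei and Schmidt \cite{ESS}. If $\Gamma\subseteq(\mathbb C^\times)^n$ is a subgroup of finite rank and $a_1,\dots,a_n\in\mathbb C^\times$, then the number of solutions $(x_1,\dots,x_n)\in\Gamma$ of
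$$a_1x_1+\dots+a_nx_n=1$$
without a vanishing non-empty subsum is bounded in terms of $n$ and the rank alone. It is essential for us that the bound does not depend on the coefficients.

\begin{lem}\label{lem:count}
Fix integers $k_\nu\ne0$ and numbers $c_{\nu,i},\omega_i\in\ZZ[1/b_i]$, where $\nu\in[q]$ and $i\in[s]$. Consider the solutions $(r^1,\dots,r^q)\in(R^*)^q$ of
\begin{equation}\label{eq:unit}
\sum_{\nu=1}^q\frac{k_\nu}{B_{r^\nu}}+\sum_{i=1}^s\Big(\omega_i+\sum_{\nu=1}^qc_{\nu,i}\,b_i^{-r_i^\nu}\Big)=0
\end{equation}
with $k_\nu\in K_{r^\nu}$ for all $\nu$. The following bounds are uniform in the coefficients.

{\rm(a)} For $q=1$ there are $O(1)$ solutions.

{\rm(b)} All but $O(\ell^{qs/2-1})$ solutions are \emph{paired}, meaning that $[q]$ has a partition into pairs $\{\nu,\nu'\}$ with $r^\nu=r^{\nu'}$ and $k_\nu=-k_{\nu'}$.
\end{lem}

\begin{proof}
Call $k_\nu/B_{r^\nu}$ a {\it leading term}, and call the non-zero terms in the $i$th bracket {\it terms of type $i$}. Each term is a fixed coefficient times a monomial in $b_1^{-1},\dots,b_s^{-1}$; the monomial of $\omega_i$ is $1$. For each solution, partition the terms into minimal vanishing subsums. There are $O(1)$ partitions, so we may fix one. By the theorem just quoted, the ratios of the monomials within one subsum take $O(1)$ values. These ratios determine the differences of the exponent vectors, since the bases are multiplicatively independent.

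Consider a subsum with $n\ge1$ leading terms. We count the possibilities for the $n$ corresponding vectors $r^\nu$.
\begin{itemize}
\item If there are no other terms, then $n\ge2$ and there are $O(\ell^s)$ possibilities.
\item If there is a term of type $i$, its monomial takes $O(\ell)$ values. So there are $O(\ell)$ possibilities.
\item If $n=1$, there are only $O(1)$ possibilities. Indeed, $r^\nu\in R^*$ and $k_\nu\in K_{r^\nu}$ imply that the leading term lies in none of the rings $\ZZ[1/b_i]$. The subsum must therefore contain terms of two different types $i,i'$. Up to $O(1)$ choices, the ratio with the first determines all $r_j^\nu$ with $j\ne i$, and the ratio with the second determines $r_i^\nu$.
\end{itemize}
The last case proves (a). Since $s\ge2$, the count is $O(\ell^{ns/2-1})$ unless the subsum consists of exactly two leading terms, when it is $O(\ell^{ns/2})$. In that case $k_\nu/B_{r^\nu}=-k_{\nu'}/B_{r^{\nu'}}$, and the definition of $K_r$ forces $r^\nu=r^{\nu'}$. Multiplying the counts proves (b).
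\end{proof}

\subsection*{Calculation of the moments}
Let $\widetilde X=\sum_ua_uP^*(\bsy^u)$ and $q\le Q$. Write $z^u\in G$ for the element corresponding to $\bsy^u$. Insert \eqref{eq:freq} into $\EE[\chi\widetilde X^q]$. We obtain an absolutely convergent sum over $(u_\nu,\xi_\nu,r^\nu)$, $\nu\in[q]$, involving the characters $\chi_\nu=e(\theta(r^\nu,\xi_\nu)z^{u_\nu})$ of $G\times G$. A term contributes only if its coefficient is non-zero and
\begin{equation}\label{eq:triv}
\chi\chi_1\cdots\chi_q=1.
\end{equation}
Call a family of terms {\it negligible} if, for each choice of all $u_\nu$ and $\xi_\nu$, it contains $O(\ell^{qs/2-1}\log\ell)$ contributing tuples $(r^\nu)$. By \eqref{eq:wiener}, such a family contributes $O(\ell^{qs/2-1+\eps})$.

Fix the $u_\nu$ and $\xi_\nu$. On the diagonal of $G\times G$ the character $\chi$ equals $e(\omega z)$ for some $\omega\in\ZZ[1/B]$ with $|\omega|\le1$. By \eqref{eq:triv}, $\omega+\sum_\nu\theta(r^\nu,\xi_\nu)$ is an integer, and it is $O(1)$. Since $\ZZ[1/B]=\sum_i\ZZ[1/b_i]$, every contributing tuple solves one of $O(1)$ equations \eqref{eq:unit}. For $q=1$, Lemma~\ref{lem:count}(a) and \eqref{eq:wiener} give
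\begin{equation}\label{eq:flat}
\sup_\chi|\EE[\chi P^*]|\lesssim\ell^\eps.
\end{equation}
For every $q$, the unpaired tuples are negligible by Lemma~\ref{lem:count}(b). A tuple paired by a partition $\cM$ is described by $qs/2$ integers of size $O(\ell)$. We discard two more families.

First, suppose that $c_{\nu,i}+c_{\nu',i}\ne0$ for some $\{\nu,\nu'\}\in\cM$ and some $i$. The leading terms in \eqref{eq:unit} cancel, so the equation determines $r_i^\nu$ from the other $qs/2-1$ integers. This family is negligible.

Second, suppose that $u_\nu\ne u_{\nu'}$ for some $\{\nu,\nu'\}\in\cM$, say $i\in u_\nu\setminus u_{\nu'}$. Choose $j\ne i$ and fix all the integers except $r_j^\nu$. As $\chi_{\nu'}$ does not depend on $y_i$, \eqref{eq:triv} prescribes the restriction of $\chi_\nu$ to the factor belonging to $y_i$. If two values of $r_j^\nu$ with difference $h\ge1$ are possible, it follows that
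$$b_i^{r_i^\nu}\mid k_\nu(b_j^h-1).$$
By lifting the exponent, a fixed prime divisor of $b_i$ divides $b_j^h-1$ with multiplicity $O(\log 2h)$. Since $0<|k_\nu|\le H$ and $h\lesssim\ell$, we get $r_i^\nu\lesssim\log\ell$. So either $r_i^\nu\lesssim\log\ell$, or $r_j^\nu$ is determined by the other integers. This family is negligible too.

Every remaining term is {\it $\cM$-matched} for some partition $\cM$ into pairs, in the sense that $\chi_\nu\chi_{\nu'}=1$ for all $\{\nu,\nu'\}\in\cM$. An $\cM$-matched term satisfies \eqref{eq:triv} if and only if $\chi=1$. The sum of the coefficients of all $\cM$-matched terms factorizes and equals $(\EE\widetilde X^2)^{q/2}$.

Terms matched by two different partitions are negligible. To see this, note that if $\chi_\nu\chi_{\nu'}=1$, then $r^\nu$ determines $r^{\nu'}$ up to $O(1)$ choices, by Lemma~\ref{lem:count}(a). The graph formed by two different partitions into pairs has at most $q/2-1$ components, which leaves $O(\ell^{qs/2-s})$ tuples. The number of partitions of $[q]$ into pairs is $\EE Z^q$. We have proved
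\begin{equation}\label{eq:wick}
\EE[\chi\widetilde X^q]=\EE[\chi]\,\EE[Z^q]\,(\EE\widetilde X^2)^{q/2}+O(\ell^{qs/2-1+\eps}).
\end{equation}

To evaluate $\EE\widetilde X^2$, discard only the unpaired terms and those with $u_1\ne u_2$. For $r\in R^*$ we have $B_r/2\notin K_r$, so $K_r$ is symmetric. Hence
$$\EE\widetilde X^2=\sum_ua_u^2\sum_{r\in R^*}\ \sum_{k\in K_r,\ |k|\le H}|\alpha_r(k)|^2\|\widetilde\Psi_{r,k}\|_2^2+O(\ell^{s-1+\eps}).$$
The $r$ with a zero component contribute $O(\ell^{s-1})$. For the others, replacing $\|\widetilde\Psi_{r,k}\|_2^2$ by $W_r(k)$ and removing the condition $|k|\le H$ costs $O(\ell^sH^{-1/2})=O(1)$ in total. For $B_r>NH$, Parseval's identity gives $\sum_k|\alpha_r(k)|^2\le N/B_r$, so these $r$ can be added at a cost of $O(1)$. Therefore
\begin{equation}\label{eq:var}
\EE\widetilde X^2=V_A\sum_ua_u^2+O(\ell^{s-1+\eps}).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
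By \eqref{eq:wick}, \eqref{eq:var} and $V_A\lesssim\ell^s$, assertion (a) holds for $\widetilde X$ and all $q\le Q$. In particular $\|\widetilde X\|_Q\lesssim\ell^{s/2}$. Since $\|X-\widetilde X\|_Q\lesssim1$, H\"older's inequality gives
$$\EE|X^q-\widetilde X^q|\lesssim\ell^{(q-1)s/2}\le\ell^{qs/2-1}.$$
This proves (a).

For (b), let $f$ be $f_u$ or $\Pi f_u$. Only $O(\ell^{s-1})$ indices $r\in R$ are supported in $u$, and $\Pi$ either fixes or annihilates each character. By \eqref{eq:tail}, \eqref{eq:wiener} and \eqref{eq:approx} we can write $f=f'+f''$, where the absolute values of the coefficients of $f'$ have sum $O(\ell^{s-1+\eps})$ and $\|f''\|_2\lesssim1$. Now \eqref{eq:flat} gives
\begin{align*}
|\EE[D^*f]|&\le|\EE[P^*f']|+\|P^*\|_2\|f''\|_2+\|D^*-P^*\|_2\|f\|_2\\
&\lesssim\ell^{s-1+2\eps}+\ell^{s/2}+\ell^{s-1+\eps}.
\end{align*}
As $s\ge2$ and $\eps$ is arbitrary, (b) follows.
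\end{proof}

\section{The proofs of Propositions~\ref{prop:V} and~\ref{prop:plane}}\label{sec:rest}

\begin{proof}[Proof of Proposition~\ref{prop:V}]
The bound $V(N)\lesssim\ell^s$ was shown after \eqref{eq:Vtail}. The statement about density one follows from Lemma~\ref{lem:avg}, because $V$ is Lipschitz and $\log n\sim\log N$ for $N/\ell\le n\le N$.

For a large integer $T$ put $\rho_i=\lfloor T/\log b_i\rfloor$, so that $\log B_\rho=sT+O(1)$. Average $V(|n|B_\rho)$ over $|n|<T$ with the Fej\'er weights $(T-|n|)/T^2$. The average of $\cos(2\pi nx)$ is non-negative for every $x$. Since $W_r\ge0$, the average of $v_r(|n|B_\rho/B_r)$ is at most $\int_0^1v_r$. It is zero if $r\le\rho$ componentwise. By \eqref{eq:Vtail} and \eqref{eq:simplex}, both applied at $TB_\rho$, the average of $V(|n|B_\rho)$ is at most
$$\sigma^2(sT)^s-\kappa\rho_1\cdots\rho_s+o(T^s)=\sigma^2(s^s-s!)T^s+o(T^s).$$
The weight of $n=0$ is $1/T$, so the same asymptotic bound holds for $V(N)$ with some $N=nB_\rho$, $1\le n<T$. For this $N$ we have $\log N\sim sT$.
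\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Let $T_h(y)=\sum_{n<N}1_{[0,y)}(\varphi_b(n))\,e(hn/N)$. For $h\ne0$,
$$\int_0^1\Delta([0,t)\times[0,y),\cH_N)\,e(ht)\rd t=\frac{\lceil Ny\rceil-Ny-T_h(y)}{2\pi\ic h}.$$
By \eqref{eq:delta} in two variables and Parseval's identity in $t$,
$$(L^{\ex}_{2,N}(\cH_N))^2=\sum_{h\ne0}\frac{\operatorname{Var}(T_h(y)+Ny-\lceil Ny\rceil)}{4\pi^2h^2}.$$
If $N\mid h$, the variance is $N^2/12$. These $h$ contribute $\frac1{144}$.

Otherwise write $h/N=k/b^r$ with $1\le r\le m$ and $b\nmid k$. The step function $T_h$ is independent of $Ny-\lceil Ny\rceil$, which has variance $\frac1{12}$. Since $T_h(0)=T_h(1)$, its moments are its averages over $y\in\{0,\frac1N,\dots,\frac{N-1}N\}$. At these points \eqref{eq:g} gives $|T_h|=Nb^{-r}|\psi_{r,k}|$, and the mean of $(\{b^ry\}-\frac12)^2$ is $\frac1{12}+\frac{b^{2r}}{6N^2}$. By \eqref{eq:psi},
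$$\EE|T_h|^2=N^2b^{-2r}w_b(k)+\tfrac16.$$
In $\EE T_h=-\sum_{n<N}\varphi_b(n)e(kn/b^r)$ only the $r$th digit of $n$ contributes, and summation gives
$$|\EE T_h|=\frac{Nb^{1-2r}}{2|\sin(\pi k/b^r)|}.$$
The contribution of a fixed $r$ is therefore
\begin{equation}\label{eq:level}
\sum_{b\nmid k}\frac1{4\pi^2k^2}\Big(w_b(k)-\frac{b^{2-2r}}{4\sin^2(\pi k/b^r)}+\frac{b^{2r}}{4N^2}\Big).
\end{equation}
We have $\sum_{b\nmid k}(4\pi^2k^2)^{-1}=(1-b^{-2})/12$. For $n\in\NN$, the classical formula for the sum of fourth powers of cosecants gives
$$S(n):=\sum_{n\nmid k}\frac1{4\pi^2k^2\sin^2(\pi k/n)}=\frac1{4n^2}\sum_{a=1}^{n-1}\frac1{\sin^4(\pi a/n)}=\frac{(n^2-1)(n^2+11)}{180n^2}.$$
Thus \eqref{eq:level} equals
\begin{align*}
&\frac{S(b)}2-\frac{b^2S(b^r)-S(b^{r-1})}{4b^{2r}}+\frac{1-b^{-2}}{12}\Big(\frac{b^{2r}}{4N^2}-\frac16\Big)\\
&\qquad=c_b+(b^2-1)\Big(\frac{b^{2r-2}}{48N^2}-\frac1{72\,b^{2r}}\Big).
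\end{align*}
The sum over $1\le r\le m$ is $c_bm+(1-N^{-2})/144$. Adding $\frac1{144}$ gives the extreme formula. The periodic formula follows from \eqref{eq:rel}, which holds for $\cH_N$ by Nagel's theorem \cite{Nag}.
\end{proof}

\end{document}
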